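\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Proof}{\noindent {\bf Proof: }\ }
\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Strong consistency of the maximum likelihood estimator for algebraic-exponential models whenever it exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a parametric model the maximum likelihood estimator may fail to exist, or it may exist and be inconsistent.
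We show that the second failure cannot occur when the density is a finite sum of terms $a\exp(-b)$, where $a\ge0$ and $b$ are semialgebraic functions of the observation and the parameter, continuous in the observation.
Under a mild integrability condition on the true density alone, the squared Hellinger error is almost surely $O(\log n/n)$ whenever the likelihood is bounded.
No compactness or domination is assumed. The rate is sharp, and the statement is false if exponentials may be nested.
We also show that both failures are removed, in every o-minimal model with $q$ parameters, by deleting the $q$ largest factors of the likelihood.
\end{abstract}

\section{Introduction}

In this paper, we prove for a large class of parametric models that the maximum likelihood estimator is strongly consistent as soon as it exists.
For a still larger class, we prove that one simple modification of the likelihood works even when the estimator does not exist.
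Both proofs develop a counting argument which \citet{Ta07} used for location-scale mixtures.

Maximum likelihood can fail in two ways. Let $\phi$ be the standard normal density and consider the mixture
\[
 \frac12\phi(x)+\frac1{2\sigma}\phi\Bigl(\frac{x-\xi}{\sigma}\Bigr).
\]
If $\xi$ and $\sigma$ are free, the second component can collapse onto an observation, and the likelihood is unbounded \citep{KW56}.
If instead $\xi>0$ and $\sigma=\exp(-1/\xi^2)$, the likelihood attains its maximum, but the maximizer tends to zero whatever the true value is \citep{Ne08}.
Earlier examples of the second kind are due to \citet{Ba58} and \citet{Fe82}.
The second failure is the more troubling one, because the maximization appears to succeed.

The classical way to exclude it is the theorem of \citet{Wa49} and its extensions by \citet{KW56} and \citet{Pe72}; see \citet{Ch17} for a review.
These results need a compactification of the parameter space and an integrable bound for the supremum of the log likelihood of a block of observations.
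The conditions are verified model by model, often with considerable work.
Examples are \citet{Ha85} for constrained normal mixtures, \citet{LLLP19} for mixtures with a common scale, and \citet{RS26} for a Fr\'echet regression model.
The general theory of rates \citep{WS95,vdG00} uses bracketing entropy, which is infinite for a family without an integrable envelope.

The remedies for an unbounded likelihood are also special; see \citet{CT95}.
Penalties have been designed for mixtures \citep{Ta07,CTZ08}, and the maximum spacing method for real-valued observations \citep{CA83,Ra84}.
\citet{SK12} deleted the largest factors of the likelihood in order to choose among the roots for normal mixtures.
\citet{PW15} deleted one factor in order to estimate the location of a density with a pole.

\citet{LC90}, who collected many counterexamples, records the opinion that they are mere mathematical caviling.
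He also mentions the possibility that the principles behind Fisher's confidence in the method have not yet been put into mathematical form.
We take up the following two precise versions of this problem.
\begin{itemize}
 \item For models given by ordinary formulas, does the existence of the maximum likelihood estimator already imply its consistency?
 \item When the estimator fails, is there one modification of the likelihood which restores consistency in all such models?
\end{itemize}
To our knowledge, both questions have been answered only for particular families.
The closest general results concern the $\rho$-estimators of \citet{BBS17} and \citet{BB18}.
These are robust and have squared Hellinger risk $O(\log n/n)$ on VC-subgraph classes, a rate which we do not improve.
However, they are defined by a minimax comparison of pairs of densities, and they do not determine how the maximizer of the likelihood behaves in the models studied here.

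Theorem~\ref{thm:main} and Corollary~\ref{cor:alg} answer the first question positively for densities built from algebraic functions and one layer of exponentials.
The example above shows that the answer is negative with two layers.
Theorem~\ref{thm:del} answers the second question positively for every model definable in an o-minimal structure.

The idea taken from \citet{Ta07} is the following.
A very short interval contains at most one observation.
Hence a collapsing component inflates only a bounded number of factors of the likelihood, and a penalty can cancel them.
We show that in a $q$-parameter family at most $q$ factors can be inflated, whatever the shape of the singularity.
The main new step is to show that, if the likelihood is bounded, the penalty is already present in the sample: a bounded number of other factors must cancel the inflated ones.

Section~\ref{sec:pre} fixes the notation and the assumptions.
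Section~\ref{sec:main} contains the results and the examples, and Section~\ref{sec:proofs} contains the proofs.
Section~\ref{sec:conc} gives some closing remarks.

\section{Preliminaries}
\label{sec:pre}

\subsection{Notation}

Let $\cX\subset\real^d$ and $\Theta\subset\real^q$ be Borel sets, and let $\mu$ be a $\sigma$-finite measure on $\cX$.
A model is a Borel function $f:\cX\times\Theta\to[0,\infty)$ such that every $f(\cdot;\theta)$ is a probability density with respect to $\mu$.
The observations $X_1,X_2,\dots$ are i.i.d.\ with density $f_0=f(\cdot;\theta_0)$. We write $P_0$ and $E_0$ for their distribution and expectation.
The log likelihood and the squared Hellinger distance are
\[
 \ell_n(\theta)=\sum_{i=1}^n\log f(X_i;\theta),\qquad
 H^2(\theta)=1-\int\sqrt{f(x;\theta)f_0(x)}\,\rmd\mu(x).
\]
For $0\le m<n$, the log likelihood with its $m$ largest terms deleted is
\[
 \ell_n^{(m)}(\theta)=\min_{S\subset\{1,\dots,n\},\ |S|=m}\ \sum_{i\notin S}\log f(X_i;\theta).
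\]
The deleted observations depend on $\theta$.

A set is semialgebraic if it is a finite Boolean combination of sets defined by real polynomial inequalities. A function is semialgebraic if its graph is.
This class contains rational functions, roots, maxima and indicators of semialgebraic sets, and it is closed under composition.
The events below which involve a quantifier over $\theta$ are analytic sets, so they are measurable in the completed probability space.

\subsection{Regularity conditions}

The first two assumptions concern the form of the model.

\begin{assumption}\label{as:vc}
There are a constant $K\ge1$ and an integer $p\ge1$ such that, for every $N\ge1$ and all $(x_1,t_1),\dots,(x_N,t_N)\in\cX\times\real$, there are at most $KN^p$ different sets
\[
 \{j\le N\mid f(x_j;\theta)>t_j\},\qquad\theta\in\Theta .
\]
\end{assumption}

If $f$ is definable in an o-minimal expansion of the real field, then Assumption~\ref{as:vc} holds with $p=q$ \citep[Theorem~1.1]{ADHMS16}.
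This covers every density written with finitely many semialgebraic operations, exponentials and logarithms \citep{Wi96}, together with the gamma function on $(0,\infty)$ \citep{DS00}.
By Sauer's lemma, the assumption also holds with $K=2$ and $p=V$ if the subgraphs have VC dimension at most $V$.

\begin{assumption}\label{as:alg}
The sets $\cX$ and $\Theta$ are semialgebraic.
There are semialgebraic functions $a_k,b_k:\cX\times\Theta\to[0,\infty)$, $1\le k\le M$, and nonincreasing functions $\psi,\Psi:[0,\infty)\to(0,\infty)$ such that
\[
 \max_{k}\,a_k\psi(b_k)\le f\le\max_k\,a_k\Psi(b_k)\quad\text{on }\cX\times\Theta,
\]
and $\sup_{b\ge0}b^\kappa\Psi(b)<\infty$ for every $\kappa>0$.
\end{assumption}

For $f=\sum_ka_k\exp(-b_k)$ with $a_k,b_k\ge0$, we can take $\psi(b)=e^{-b}$ and $\Psi(b)=Me^{-b}$.
Assumptions~\ref{as:vc} and \ref{as:alg} hold for finite location-scale mixtures of normal, Laplace, logistic, Gumbel or uniform densities, and of Student densities with fixed integer degrees of freedom.
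They remain true under any semialgebraic constraint on the parameters.

The other two assumptions concern only the true distribution.

\begin{assumption}\label{as:log}
$E_0[f_0(X_1)^\eta+f_0(X_1)^{-\eta}]<\infty$ for some $\eta>0$.
\end{assumption}

\begin{assumption}\label{as:leb}
$P_0$ has a Lebesgue density $g$, and for some $\eta>0$ we have $\int g^{1+\eta}\,\rmd x<\infty$ and $E_0|X_1|^\eta<\infty$.
\end{assumption}

Any bounded Lebesgue density with a finite moment of some positive order satisfies Assumption~\ref{as:leb}.
If $\mu$ is Lebesgue measure, then Assumption~\ref{as:leb} implies Assumption~\ref{as:log}. Indeed, for small $\epsilon>0$, H\"older's inequality gives
\[
 \int f_0^{1-\epsilon}\,\rmd x\le\Bigl(\int(1+|x|)^\eta f_0\,\rmd x\Bigr)^{1-\epsilon}
 \Bigl(\int(1+|x|)^{-\eta(1-\epsilon)/\epsilon}\,\rmd x\Bigr)^{\epsilon}<\infty .
\]

\subsection{Strong consistency}

A bounded likelihood need not attain its supremum.
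We therefore call any $\hat\theta_n$ with $\ell_n(\hat\theta_n)\ge\sup_\Theta\ell_n-1/n$ a maximum likelihood estimator.
It exists exactly when the likelihood is bounded, and exact maximizers are included.
The estimator $\hat\theta_n^{(m)}$ is defined from $\ell_n^{(m)}$ in the same way.
Since we do not assume identifiability, we compare densities.

\begin{definition}
An estimator $\tilde\theta_n$ is strongly consistent if $H(\tilde\theta_n)\to0$ almost surely.
\end{definition}

If $H$ is bounded away from zero outside each neighborhood of $\theta_0$, this implies $\tilde\theta_n\to\theta_0$ almost surely.

\section{Main results}
\label{sec:main}

\subsection{Consistency of the maximum likelihood estimator when the likelihood is bounded}

Our first theorem is a dichotomy which holds along almost every sample sequence.

\begin{thm}\label{thm:main}
Suppose that Assumptions~\ref{as:vc}--\ref{as:leb} hold.
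There is a nonrandom constant $C$ such that, almost surely, for every sufficiently large $n$, either $\sup_\Theta\ell_n=\infty$ or
\begin{equation}\label{eq:main}
 \ell_n(\theta)-\ell_n(\theta_0)\le-2nH^2(\theta)+C\log n\qquad\text{for all }\theta\in\Theta .
\end{equation}
In particular, almost surely, $H^2(\hat\theta_n)\le C\log n/n$ for every sufficiently large $n$ for which $\hat\theta_n$ exists.
\end{thm}

The proof is in Section~\ref{sec:pf-main}.
For continuous densities, the sign condition on $b_k$ in Assumption~\ref{as:alg} is automatic. This gives the following statement.

\begin{cor}\label{cor:alg}
Let $\cX$ be open, let $\cX$ and $\Theta$ be semialgebraic, and let $\mu$ be Lebesgue measure. Suppose that
\[
 f(x;\theta)=\sum_{k=1}^Ma_k(x;\theta)\exp\{-b_k(x;\theta)\},
\]
where $a_k\ge0$ and $b_k$ are real-valued semialgebraic functions which are continuous in $x$.
If $f_0$ satisfies Assumption~\ref{as:leb}, then the conclusion of Theorem~\ref{thm:main} holds.
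\end{cor}

In applications, it remains only to see whether the likelihood is bounded.

\begin{example}[Mixtures of experts with a common variance]
Let $X=(Z,Y)$, where $Z\in\real^{d-1}$ has a bounded density and a finite moment of some positive order.
Let $\mu$ be the product of the law of $Z$ and Lebesgue measure. Put $\tilde z=(1,z)$ and
\[
 f(z,y;\theta)=\sum_{k=1}^M\frac{\exp(\omega_k\cdot\tilde z)}{\sum_j\exp(\omega_j\cdot\tilde z)}\,
 \frac1\sigma\phi\Bigl(\frac{y-\beta_k\cdot\tilde z}{\sigma}\Bigr),
\]
where $\omega_k,\beta_k\in\real^d$ and $\sigma>0$ are unrestricted.
Assumption~\ref{as:alg} holds with $a_k=1/(\sqrt{2\pi}\sigma)$, $\psi(b)=e^{-b}/M$, $\Psi(b)=Me^{-b}$ and
\[
 b_k=\max_j(\omega_j-\omega_k)\cdot\tilde z+\frac{(y-\beta_k\cdot\tilde z)^2}{2\sigma^2}.
\]
The other assumptions hold as well. For Assumption~\ref{as:log}, note that $f_0$ is bounded and that $\int f_0(z,y)^{1/2}\,\rmd y$ is bounded in $z$.

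If $n>Md$, then in every partition of the sample into $M$ classes, some class almost surely has a positive least squares residual.
Hence $\Delta=\inf_\beta\sum_i\min_k(Y_i-\beta_k\cdot\tilde Z_i)^2>0$.
The likelihood is at most $\sigma^{-n}\exp(-\Delta/2\sigma^2)$, which is bounded.
Therefore $H^2(\hat\theta_n)=O(\log n/n)$ almost surely, whether or not $M$ exceeds the true number of experts.
\end{example}

The next two examples show the limits of Theorem~\ref{thm:main}.

\begin{example}[The logarithm is needed]
On $\cX=[0,1]$, let $f$ be the uniform density on the complement of $(\xi,\xi+\epsilon)$, where $0\le\epsilon\le1/2$ and $0\le\xi\le1-\epsilon$. Let the true $\epsilon$ be zero.
All four assumptions hold and the likelihood is bounded.
For large $n$ it is maximized by removing the largest spacing, whose length is almost surely asymptotic to $\log n/n$ \citep{De81}.
At this maximizer, $H^2=1-\sqrt{1-\epsilon}\sim\log n/(2n)$.
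\end{example}

\begin{example}[Nested exponentials cannot be allowed]\label{ex:neal}
Consider the model of \citet{Ne08} described in the introduction.
It satisfies Assumptions~\ref{as:vc}, \ref{as:log} and \ref{as:leb}.
It also has the form in Corollary~\ref{cor:alg}, except that the exponent
$b_2=\frac12(x-\xi)^2\exp(2/\xi^2)-1/\xi^2$
contains a further exponential.
The likelihood has a finite limit as $\xi\to0$, and $\ell_n(\xi)\le n/\delta^2$ for $\xi\ge\delta$. Hence it is bounded.
Almost surely, the smallest positive observation is eventually less than $n^{-3/4}$, and at this value $\ell_n\ge n^{3/2}-O(n)$.
Therefore $\hat\xi_n\to0$. Half of the fitted mass concentrates at the origin, so the estimator is inconsistent.
\end{example}

\subsection{Consistency of the maximum likelihood estimator when the largest factors are deleted}

We now drop Assumptions~\ref{as:alg} and \ref{as:leb}. For an integer $m\ge p$, define
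\begin{equation}\label{eq:gamma}
 \gamma=\Bigl\lceil\frac{m+3}{m+1-p}\Bigr\rceil,\qquad
 W_n=\max_{i\le n}\log f_0(X_i)-\min_{i\le n}\log f_0(X_i).
\end{equation}
Then $2\le\gamma\le p+3$, and $\gamma=2$ if $m\ge2p+1$.

\begin{thm}\label{thm:del}
Suppose that Assumption~\ref{as:vc} holds, and let $m\ge p$.
For $n\ge\max\{3,m+1\}$, with probability at least $1-4K/n^2$,
\begin{equation}\label{eq:del}
 \ell_n^{(m)}(\theta)-\ell_n^{(m)}(\theta_0)\le-2nH^2(\theta)+(13\gamma p+2m)\log n+mW_n
\end{equation}
for all $\theta\in\Theta$.
Consequently, almost surely, $\hat\theta_n^{(m)}$ exists for all large $n$.
It is strongly consistent if $E_0|\log f_0(X_1)|<\infty$.
Under Assumption~\ref{as:log}, $H^2(\hat\theta_n^{(m)})=O(\log n/n)$ almost surely.
\end{thm}

The proof is in Section~\ref{sec:pf-del}.
The theorem applies with $m=q$ to multivariate normal mixtures with free covariance matrices, to the three-parameter lognormal, gamma and Weibull families, to the generalized extreme value family, and to Student densities with unknown degrees of freedom.
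In Example~\ref{ex:neal}, deleting one factor suffices.

In general, fewer than $q$ deletions are not enough.

\begin{example}
Let $h(x)=\{2\pi|x|^{1/2}(1+|x|)\}^{-1}$ for $x\ne0$, and $h(0)=0$.
Consider $f(x;\theta)=q^{-1}\sum_{j=1}^qh(x-\theta_j)$ with $\theta\in\real^q$.
This model is semialgebraic, so Theorem~\ref{thm:del} applies with $m=q$.
If $\theta_j\to X_j$ with $\theta_j\neq X_j$ for every $j\le q$, then $q$ factors tend to infinity and the others have positive limits.
Thus $\ell_n^{(m)}$ is almost surely unbounded for all $m<q$ and $n>q$.
\end{example}

At a regular point, the deletion causes no loss of efficiency.

\begin{cor}\label{cor:eff}
Suppose that Assumption~\ref{as:vc} holds, $m\ge p$ and $E_0|\log f_0(X_1)|<\infty$.
Let $\theta_0$ be an interior point of $\Theta$ which satisfies the following conditions.
\begin{enumerate}
 \item $H$ is bounded away from zero outside each neighborhood of $\theta_0$.
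 \item The model is differentiable in quadratic mean at $\theta_0$, with nonsingular Fisher information $I_0$.
 \item For $\theta,\theta'$ near $\theta_0$ we have $|\log f(x;\theta)-\log f(x;\theta')|\le G(x)|\theta-\theta'|$, where $E_0G(X_1)^2<\infty$.
\end{enumerate}
Then, for any measurable choice of $\hat\theta_n^{(m)}$, the sequence $\sqrt n(\hat\theta_n^{(m)}-\theta_0)$ converges in law to $N(0,I_0^{-1})$.
\end{cor}

\section{Proofs}
\label{sec:proofs}

Section~\ref{sec:lemmas} contains three probabilistic lemmas and two algebraic lemmas.
Theorem~\ref{thm:main} uses all five. The inequality in Theorem~\ref{thm:del} uses only the first two.

\subsection{Some lemmas}
\label{sec:lemmas}

We may assume that every observation lies in $\{f_0>0\}$. On this set, put $r(x;\theta)=f(x;\theta)/f_0(x)$. Then
\[
 E_0\,r(X_1;\theta)\le1,\qquad E_0\sqrt{r(X_1;\theta)}=1-H^2(\theta).
\]

The first lemma takes the place of the lemma on short intervals in \citet{Ta07}.
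It and the next lemma use the ghost sample of \citet{VC71}, taken much longer than the real sample as in \citet{De82}.

\begin{lem}\label{lem:few}
Suppose that Assumption~\ref{as:vc} holds. For integers $N\ge n>m\ge p$,
\[
 \prob\Bigl(\sup_{\theta\in\Theta}\#\{i\le n\mid r(X_i;\theta)>2N\}>m\Bigr)\le2Kn^{m+1}N^{p-m-1}.
\]
\end{lem}

\Proof
Let $V_\theta=\{x\mid r(x;\theta)>2N\}$ and $j=m+1$. By Markov's inequality, $P_0(V_\theta)\le1/(2N)$.
Let $\pi$ be the probability that some $V_\theta$ contains $X_1,\dots,X_j$.
Given values of $X_1,\dots,X_j$ in this event, fix such a $\theta$.
With conditional probability at least $1/2$, none of $X_{j+1},\dots,X_N$ belongs to $V_\theta$.

Hence, with probability at least $\pi/2$, the set $\{1,\dots,j\}$ has the form $\{i\le N\mid X_i\in V_\theta\}$.
By symmetry, the same holds for every $j$-element subset of $\{1,\dots,N\}$.
There are at most $KN^p$ sets of this form, by Assumption~\ref{as:vc} with $t_i=2Nf_0(X_i)$.
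Taking the expectation of their number gives $\binom Nj\pi/2\le KN^p$.
The probability in the lemma is therefore at most
\[
 \binom nj\pi\le2KN^p\binom nj\Big/\binom Nj\le2KN^p(n/N)^j .
\]
\qed

\medskip
The next lemma bounds the contribution of the remaining observations. With $\gamma$ as in \eqref{eq:gamma}, let
\[
 T(\theta)=\{i\le n\mid r(X_i;\theta)>2n^\gamma\}.
\]

\begin{lem}\label{lem:rest}
Suppose that Assumption~\ref{as:vc} holds, $m\ge p$ and $n\ge\max\{3,m+1\}$.
With probability at least $1-4K/n^2$, the following holds for all $\theta\in\Theta$.
The set $T(\theta)$ has at most $m$ elements, and for every $S$ with $T(\theta)\subset S\subset\{1,\dots,n\}$,
\begin{equation}\label{eq:rest}
 \sum_{i\notin S}\log r(X_i;\theta)\le-2nH^2(\theta)+(13\gamma p+2|S|)\log n .
\end{equation}
\end{lem}

\Proof
By Lemma~\ref{lem:few} with $N=n^\gamma$, the first assertion fails with probability at most $2K/n^2$.

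For the second assertion, put $L=n^{\gamma+1}$ and $N=n^{\gamma+3}$, and define
\[
 u(x;\theta)=\frac1n\Bigl[1+\#\bigl\{l\in\{1,\dots,L\}\bigm|\sqrt{r(x;\theta)}>l/n\bigr\}\Bigr].
\]
Then $1/n\le u\le2n^\gamma$ and $u\le\sqrt r+1/n$. Also $u\ge\sqrt r$ wherever $r\le2n^\gamma$.
In particular,
\[
 \bar u(\theta):=E_0u(X_1;\theta)\le1-H^2(\theta)+1/n,\qquad E_0u(X_1;\theta)^2\le4 .
\]
Apply Assumption~\ref{as:vc} to the $NL$ pairs $(X_i,(l/n)^2f_0(X_i))$.
It shows that the vector $(u(X_i;\theta))_{i\le N}$ takes at most $K(NL)^p$ values as $\theta$ varies.

Let $t=n^2(NL)^p$, and consider the events
\begin{align*}
 A&=\Bigl\{\exists\theta:\ \prod_{i\le n}u(X_i;\theta)>t\,\bigl(\bar u(\theta)+2/n\bigr)^n\Bigr\},\\
 B&=\Bigl\{\exists\theta:\ \prod_{i\le n}u(X_i;\theta)>t\,\Bigl(\frac1N\sum_{i\le N}u(X_i;\theta)\Bigr)^n\Bigr\}.
\end{align*}
Given values of $X_1,\dots,X_n$ in $A$, fix a corresponding $\theta$.
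We have $N^{-1}\sum_{i\le n}u(X_i;\theta)\le2/n^2\le1/n$.
By Chebyshev's inequality, the average of $u(X_i;\theta)$ over $n<i\le N$ exceeds $\bar u(\theta)+1/n$ with conditional probability at most $4n^2/(N-n)\le1/2$.
Therefore $\prob(A)\le2\prob(B)$.

To bound $\prob(B)$, condition on the unordered sample $X_1,\dots,X_N$.
The first $n$ observations then form a uniformly chosen subset.
For fixed positive numbers $v_1,\dots,v_N$, Maclaurin's inequality says that the average of $\prod_{i\in I}v_i$ over the $n$-element subsets $I$ is at most $(N^{-1}\sum_iv_i)^n$.
Markov's inequality and a union bound give $\prob(B)\le K(NL)^p/t=K/n^2$.

Outside $A$, we have for every $\theta$
\[
 \sum_{i\le n}\log u(X_i;\theta)\le\log t+3-nH^2(\theta).
\]
Since $r\le u^2$ at the observations outside $S$, and $u\ge1/n$ at all observations,
\[
 \sum_{i\notin S}\log r(X_i;\theta)\le2\log t+6-2nH^2(\theta)+2|S|\log n .
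\]
Finally, $2\log t+6\le\{(4\gamma+8)p+10\}\log n\le13\gamma p\log n$.
\qed

\medskip
We next show that polynomial functions of the sample cannot be extremely small or large.
Let $\cZ=\cX\times\{1,\dots,M\}\subset\real^{d+1}$.
Let $\cQ$ be a finite set of real polynomials, each having finitely many arguments in $\real^{d+1}$, and let $\Lambda\ge2$.
We call $z_1,\dots,z_n\in\cZ$ \emph{$(\cQ,\Lambda)$-regular} if
\[
 Q(z_{i_1},\dots,z_{i_j})=0\quad\text{or}\quad\Lambda^{-1}\le|Q(z_{i_1},\dots,z_{i_j})|\le\Lambda
\]
for every $Q\in\cQ$ and every choice of indices, with repetitions allowed.

\begin{lem}\label{lem:reg}
For a sufficiently large constant $C_0$, the following statements hold almost surely for all large $n$.
\begin{enumerate}
 \item Under Assumption~\ref{as:log}, $\max_{i\le n}|\log f_0(X_i)|\le C_0\log n$.
 \item Under Assumption~\ref{as:leb}, for a given $\cQ$, the points $(X_1,k_1),\dots,(X_n,k_n)$ are $(\cQ,n^{C_0})$-regular for all choices of $k_1,\dots,k_n\in\{1,\dots,M\}$.
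\end{enumerate}
\end{lem}

\Proof
By Markov's inequality, the first statement fails at $n$ with probability $O(n^{1-\eta C_0})$. This is summable for large $C_0$.

For the second statement, fix the labels and the pattern of repetitions in the arguments of each member of $\cQ$.
This leaves finitely many polynomials in distinct observations. Constant polynomials cause no difficulty.
Let $Q$ be one of the others, with $j$ arguments and degree $\nu\ge1$.

The inequality of \citet{BG73} states that, in a convex body $F\subset\real^{jd}$, the set $\{|Q|\le\epsilon\}$ has volume at most $4jd\,\mathrm{vol}(F)(\epsilon/\sup_F|Q|)^{1/\nu}$.
For $F=[-R,R]^{jd}$ and $R\ge1$, this is $O(R^{jd}\epsilon^{1/\nu})$.
The density of $(X_1,\dots,X_j)$ belongs to $L^{1+\eta}$, so H\"older's inequality gives
\[
 \prob\bigl(|Q(X_1,\dots,X_j)|\le\epsilon\bigr)
 =O(R^{-\eta})+O\bigl((R^{jd}\epsilon^{1/\nu})^{\eta/(1+\eta)}\bigr).
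\]
Taking $R=\epsilon^{-1/(2jd\nu)}$ makes this $O(\epsilon^c)$ for some $c>0$.
The moment condition gives a bound of the same kind for $\prob(|Q|\ge1/\epsilon)$.
Now take $\epsilon=n^{-C_0}$ with $cC_0\ge j+2$, sum over the at most $n^j$ tuples, and apply the Borel--Cantelli lemma.
\qed

\medskip
The last two lemmas are deterministic. In both of them it is essential that the constants do not depend on $n$.
The first says that a semialgebraic function has only a few orders of magnitude on a regular sample.
It is a quantitative form of the familiar fact that a valuation which is trivial on the scalars takes finitely many values on a finite-dimensional vector space.

\begin{lem}\label{lem:groups}
Let $a:\cZ\times\Theta\to[0,\infty)$ be semialgebraic.
There are a finite set $\cQ$ and a positive integer $D$ with the following property.
If $z_1,\dots,z_n$ is $(\cQ,\Lambda)$-regular and $\theta\in\Theta$, then the finite values among $\log a(z_1;\theta),\dots,\log a(z_n;\theta)$ are covered by $D$ intervals of length $D\log\Lambda$.
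\end{lem}

\Proof
We first prove the assertion for $\log|c(z;\theta)|$, where $c$ is a polynomial.
Write $c(z;\theta)=v(z)\cdot w(\theta)$, where $v$ and $w$ are polynomial maps into some $\real^\nu$.
Let $\cQ$ consist of all the minors of the matrix with columns $v(z_1),\dots,v(z_{\nu+1})$.

Suppose that $\nu+1$ sample points give nonzero values $c_1,\dots,c_{\nu+1}$ with $|c_{j+1}|>\nu\Lambda^2|c_j|$ for all $j$.
Let $v_1,\dots,v_{\nu+1}$ be the corresponding vectors, and let $v_j$ be the first one which lies in the span of its predecessors.
Then $j\ge2$, and $v_1,\dots,v_{j-1}$ are independent.
By Cramer's rule and regularity, $v_j=\sum_{i<j}\lambda_iv_i$ with $|\lambda_i|\le\Lambda^2$.
Hence $|c_j|\le\nu\Lambda^2|c_{j-1}|$, a contradiction.
Covering the values successively from the smallest one, we therefore need at most $\nu$ intervals of length $\log(\nu\Lambda^2)$.

Now consider $a$. Its graph is described by the signs of finitely many polynomials $P(z,\theta,y)$.
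For each $(z,\theta)$, the number $y=a(z;\theta)$ is a root of some $P(z,\theta,\cdot)$ which is not identically zero.
Otherwise all the signs would be constant near $y$, and the graph would contain a vertical segment.

Write this polynomial as $\sum_{j=0}^{\nu'}c_j(z;\theta)y^j$, and suppose that $y>0$.
The term of largest absolute value is nonzero, and it is at most $\nu'$ times the second largest in absolute value.
If $j$ and $j'$ are the indices of these two terms, then
\[
 \Bigl|\log y-\frac{\log|c_{j'}(z;\theta)|-\log|c_j(z;\theta)|}{j-j'}\Bigr|\le\log\nu' .
\]
There are finitely many choices of $P$, $j$ and $j'$.
Applying the polynomial case to every coefficient $c_j$ proves the lemma.
\qed

\medskip
The second lemma is an inequality of \L ojasiewicz type for a set defined by arbitrarily many constraints.
We use the projection theorem of cylindrical algebraic decomposition (\citealp{Co75}; \citealp[Theorem~5.16]{BPR06}) in the following form.

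\begin{quote}
For each $\nu$ there is a finite list of integer polynomials in $2(\nu+1)$ variables with the following property.
Let $\cP$ be a finite set of real polynomials in $(y,w)\in\real^j\times\real$, of degree at most $\nu$ in $w$.
Let $\cP'$ be the set of polynomials in $y$ obtained by substituting into this list the coefficients, with respect to $w$, of any two members of $\cP$, equal or not.
Suppose that each member of $\cP'$ has constant sign on a connected semialgebraic set $F\subset\real^j$.
Then $F\times\real$ is a finite union of connected semialgebraic sets, each of which projects onto $F$, and on each of which every member of $\cP$ has constant sign.
\end{quote}

The list consists of the coefficients and the principal subresultant coefficients formed from all truncations and their derivatives.
What matters here is that each new polynomial depends on only two of the old ones.

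Let $a,b:\cZ\times\Theta\to[0,\infty)$ be semialgebraic.
For $z_1,\dots,z_n\in\cZ$, a nonempty set $S\subset\{1,\dots,n\}$ and $s\ge1$, define
\begin{align*}
 \Theta_S(s)&=\{\theta\in\Theta\mid b(z_i;\theta)\le s\text{ for all }i,\ \ a(z_i;\theta)\ge1/s\text{ for all }i\notin S\},\\
 \tau_S(s)&=\sup_{\theta\in\Theta_S(s)}\ \prod_{i\in S}a(z_i;\theta).
\end{align*}
We put $\tau_S(s)=0$ if $\Theta_S(s)$ is empty.

\begin{lem}\label{lem:loj}
For every $l\ge1$ there are a finite set $\cQ$ and a positive integer $\kappa(l)$ with the following property.
If $z_1,\dots,z_n$ is $(\cQ,\Lambda)$-regular, $1\le|S|\le l$, and $\tau_S(s)$ is finite for every $s\ge1$, then
\[
 \tau_S(s)\le(\Lambda s)^{\kappa(l)}\qquad\text{for every }s\ge1 .
\]
\end{lem}

\Proof
It suffices to treat each value of $|S|$ separately. Write $z_S=(z_i)_{i\in S}$. For fixed $s$, consider
\[
 \Omega=\Bigl\{(t,\theta)\Bigm|\theta\in\Theta_S(s),\ t\le\prod_{i\in S}a(z_i;\theta)\Bigr\}\subset\real^{1+q}.
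\]
Each condition defining $\Omega$ involves at most one sample point besides $z_S$.
Hence membership in $\Omega$ is determined by the signs of polynomials $P(z_S,z_i,s,t,\theta)$, where $i\le n$ and $P$ belongs to a finite list depending only on $a$, $b$ and $|S|$.

Apply the projection theorem $q$ times to eliminate the coordinates of $\theta$.
We obtain polynomials in $t$ of the form $R(z_J,s,t)$.
Here $J$ is a tuple of at most $|S|+2^q$ indices, and $R$ belongs to a finite list of real polynomials which again depends only on $a$, $b$ and $|S|$.

Let $I$ be an open interval containing no root of those $R(z_J,s,\cdot)$ which are not identically zero.
By the projection theorem, $I\times\real^q$ is a union of sets which project onto $I$, and each of these is contained in $\Omega$ or disjoint from it.
Thus the projection of $\Omega$ on the $t$-axis contains $I$ or is disjoint from $I$.
If $0<\tau_S(s)<\infty$, then $\tau_S(s)$ is the endpoint of this projection.
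It must therefore be a root of some $R(z_J,s,\cdot)$ which is not identically zero.

Let $\cQ$ consist of the coefficients of all the $R$, regarded as polynomials in $(s,t)$. Let $\nu\ge1$ bound their degrees in $s$ and $t$.
Write $R(z_J,s,t)=\sum_jc_j(s)t^j$.
By regularity, each nonzero coefficient of $c_j$ has absolute value between $\Lambda^{-1}$ and $\Lambda$.
Hence, for $s\ge2\nu\Lambda^2$, every $c_j$ which is not the zero polynomial satisfies
\[
 \frac1{2\Lambda}\le|c_j(s)|\le(\nu+1)\Lambda s^\nu .
\]
Cauchy's bound for roots gives $\tau_S(s)\le1+2(\nu+1)\Lambda^2s^\nu$ for these $s$.
Since $\tau_S$ is nondecreasing, we have for every $s\ge1$
\[
 \tau_S(s)\le\tau_S(2\nu\Lambda^2s)\le1+2(\nu+1)\Lambda^2(2\nu\Lambda^2s)^\nu .
\]
As $\Lambda\ge2$, the right side is at most $(\Lambda s)^\kappa$ for some $\kappa$ depending only on $\nu$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}
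\label{sec:pf-main}

Lemma~\ref{lem:rest} controls all factors of the likelihood except those in $T(\theta)$.
We enlarge $T(\theta)$ to a set $S$ of bounded size over which the product of the factors is at most a power of $n$.

\paragraph{Setting up constants}
For $z=(x,k)\in\cZ$, put $a(z;\theta)=a_k(x;\theta)$ and $b(z;\theta)=b_k(x;\theta)$.
Let $D$ and $\kappa(\cdot)$ be given by Lemmas~\ref{lem:groups} and \ref{lem:loj}. Define $l_0=0$ and
\[
 \kappa_j=\kappa(p+1+Dl_j),\qquad l_{j+1}=l_j+p+1+\kappa_j,\qquad0\le j\le D.
\]
Let $\cQ$ be the union of the set from Lemma~\ref{lem:groups} and the sets from Lemma~\ref{lem:loj} for these $D+1$ values of $l$.
Take $C_0$ from Lemma~\ref{lem:reg}, and put $\Lambda=n^{C_0}$.

By the Borel--Cantelli lemma, almost surely, for all large $n$ the conclusions of Lemma~\ref{lem:rest} with $m=p$ and of Lemma~\ref{lem:reg} hold.
We fix such a sample and such an $n$, and suppose that $\sup_\Theta\ell_n<\infty$.
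Below, $C_1,C_2,C_3$ are constants which do not depend on $n$, the sample or $\theta$.

Fix $\theta$ with $\ell_n(\theta)>-\infty$, since otherwise there is nothing to prove.
For each $i$, choose a label $k_i$ at which the upper bound in Assumption~\ref{as:alg} is attained.
Put $z_i=(X_i,k_i)$, $A_i=a(z_i;\theta)$ and $B_i=b(z_i;\theta)$. Then
\begin{equation}\label{eq:AB}
 0<f(X_i;\theta)\le A_i\Psi(B_i),
\end{equation}
and $z_1,\dots,z_n$ is $(\cQ,\Lambda)$-regular.

\paragraph{Using the boundedness of the likelihood}
Keep the labels fixed. For a nonempty set $S$, a number $s\ge1$ and $\theta'\in\Theta_S(s)$, the lower bound in Assumption~\ref{as:alg} gives
\[
 \exp\ell_n(\theta')\ge\{\psi(s)/s\}^n\prod_{i\in S}a(z_i;\theta').
\]
The left side is bounded in $\theta'$. Hence $\tau_S(s)<\infty$ for all $S$ and $s$, as required in Lemma~\ref{lem:loj}.
This is the only use of the boundedness of the likelihood.

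\paragraph{Partitioning the sample}
By Lemma~\ref{lem:groups}, we can partition $\{1,\dots,n\}$ into at most $D$ groups such that $A_i\le\Lambda^DA_{i'}$ whenever $i$ and $i'$ belong to the same group.
The $D+1$ intervals $(l_j,l_{j+1}]$, $0\le j\le D$, are disjoint. One of them therefore contains no group size. Fix this $j$.
Call a group small if it has at most $l_j$ elements, and large otherwise.
Every large group has more than $p+1+\kappa_j$ elements.

Let $i^*$ be an index which maximizes $B_i$.
Let $S_0$ be the union of $T(\theta)$, $\{i^*\}$ and all small groups.
Then $1\le|S_0|\le p+1+Dl_j$.

\paragraph{Bounding the product over $S_0$}
Put
\[
 \alpha=\max\bigl(\{1\}\cup\{1/A_i\mid i\notin S_0\}\bigr),\qquad\beta=\max\{1,B_{i^*}\}.
\]
Then $\theta\in\Theta_{S_0}(\alpha\beta)$, and Lemma~\ref{lem:loj} gives $\prod_{i\in S_0}A_i\le(\Lambda\alpha\beta)^{\kappa_j}$.
By Assumption~\ref{as:alg}, $\beta^{\kappa_j}\Psi(B_{i^*})$ is bounded by a constant.
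Since $i^*\in S_0$, it follows from \eqref{eq:AB} that
\begin{equation}\label{eq:S0}
 \prod_{i\in S_0}f(X_i;\theta)\le(\Lambda\alpha\beta)^{\kappa_j}\Psi(B_{i^*})\Psi(0)^{|S_0|-1}\le C_1(\Lambda\alpha)^{\kappa_j}.
\end{equation}

\paragraph{Canceling the factor $\alpha^{\kappa_j}$}
If $\alpha=1$, let $S_1$ be empty.
Otherwise $A_{i'}=1/\alpha$ for some $i'\notin S_0$, and $i'$ belongs to a large group.
This group meets $S_0$ only in $T(\theta)\cup\{i^*\}$, which has at most $p+1$ elements.
We can therefore choose a set $S_1$ of $\kappa_j$ members of the group outside $S_0$.
Each $i\in S_1$ satisfies $A_i\le\Lambda^D/\alpha$, so
\begin{equation}\label{eq:S1}
 \prod_{i\in S_1}f(X_i;\theta)\le\{\Psi(0)\Lambda^D/\alpha\}^{\kappa_j}.
\end{equation}
Let $S=S_0\cup S_1$. In both cases, \eqref{eq:S0} and \eqref{eq:S1} give
\begin{equation}\label{eq:S}
 \sum_{i\in S}\log f(X_i;\theta)\le C_2\log n,\qquad|S|\le C_3 .
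\end{equation}
The constants are uniform because $j$ takes only $D+1$ values.

\paragraph{The end of the proof}
By \eqref{eq:S} and the first part of Lemma~\ref{lem:reg},
\[
 \sum_{i\in S}\log r(X_i;\theta)\le(C_2+C_0C_3)\log n .
\]
Since $S\supset T(\theta)$, we may add \eqref{eq:rest} to this inequality. The result is \eqref{eq:main}.
Taking $C\ge1$ and using $\ell_n(\hat\theta_n)\ge\ell_n(\theta_0)-1/n$, we obtain the last assertion of the theorem.
\qed

\subsection{Proof of Corollary~\ref{cor:alg}}

Assumptions~\ref{as:vc} and \ref{as:log} follow from the remarks in Section~\ref{sec:pre}. It remains to verify Assumption~\ref{as:alg}.

Fix $k$. For $t\ge0$, let $\rho(t)$ be the supremum of $\lambda\epsilon^d$ over all $\lambda,\epsilon>0$ with the following property:
for some $\theta$, we have $a_k(\cdot;\theta)\ge\lambda$ and $b_k(\cdot;\theta)\le-t$ on a cube of side $\epsilon$ contained in $\cX$.
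Put $\rho(t)=0$ if there is no such pair.
Since $f(\cdot;\theta)$ integrates to one, $\rho(t)\le e^{-t}$.

By the Tarski--Seidenberg theorem, $\rho$ is semialgebraic.
For large $t$, a nonnegative semialgebraic function either vanishes or exceeds a fixed power of $t$.
Hence $\rho(t_k)=0$ for some $t_k$.
By continuity in $x$, this implies $b_k\ge-t_k$ wherever $a_k>0$.
Replacing $a_k$ by $e^{t_k}a_k$ and $b_k$ by $\max\{b_k+t_k,0\}$ leaves $f$ unchanged and makes $b_k$ nonnegative.
Thus Assumption~\ref{as:alg} holds, and Theorem~\ref{thm:main} applies.
\qed

\subsection{Proof of Theorem~\ref{thm:del}}
\label{sec:pf-del}

We work on the event of Lemma~\ref{lem:rest}.
For a given $\theta$, choose $S\supset T(\theta)$ with $|S|=m$. By the definition of $\ell_n^{(m)}$,
\[
 \ell_n^{(m)}(\theta)\le\sum_{i\notin S}\log r(X_i;\theta)+\sum_{i\notin S}\log f_0(X_i).
\]
The first sum is bounded by \eqref{eq:rest}.
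The second sum and $\ell_n^{(m)}(\theta_0)$ are both obtained from $\ell_n(\theta_0)$ by deleting $m$ terms, so they differ by at most $mW_n$.
This proves \eqref{eq:del}.

By the Borel--Cantelli lemma, \eqref{eq:del} holds almost surely for all large $n$.
Then $\ell_n^{(m)}$ is bounded above, and
\[
 2nH^2(\hat\theta_n^{(m)})\le(13\gamma p+2m)\log n+mW_n+1/n .
\]
If $E_0|\log f_0(X_1)|<\infty$, then $\max_{i\le n}|\log f_0(X_i)|=o(n)$ almost surely, so $W_n=o(n)$.
Under Assumption~\ref{as:log}, Lemma~\ref{lem:reg} gives $W_n=O(\log n)$ almost surely.
\qed

\subsection{Proof of Corollary~\ref{cor:eff}}

Under conditions 2 and 3, any consistent estimator which maximizes $\ell_n$ over a fixed neighborhood of $\theta_0$ up to $o_P(1)$ has the stated limit law \citep[Theorem~5.23 and the proof of Theorem~5.39]{vdV98}.
We show that $\hat\theta=\hat\theta_n^{(m)}$ is such an estimator.
It converges to $\theta_0$ by Theorem~\ref{thm:del} and condition 1.

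Choose a closed ball $U$ centered at $\theta_0$ on which condition 3 holds and
\[
 E_0\log r(X_1;\theta)\le-2H^2(\theta)\le-c|\theta-\theta_0|^2
\]
for some $c>0$. This is possible by condition 2.
The difference $\ell_n-\ell_n^{(m)}$ is a maximum of sums of $m$ terms.
It is therefore Lipschitz on $U$ with constant $\epsilon_n\sqrt n$, where $\epsilon_n=m\max_{i\le n}G(X_i)/\sqrt n=o_P(1)$.
Hence, when $\hat\theta\in U$,
\begin{equation}\label{eq:near}
 \ell_n(\hat\theta)\ge\ell_n(\theta)-\epsilon_n\sqrt n\,|\hat\theta-\theta|-1/n\qquad\text{for all }\theta\in U .
\end{equation}

By condition 3 and the bracketing maximal inequality \citep[Example~19.7 and Corollary~19.35]{vdV98},
\[
 E\sup_{\theta\in U,\ |\theta-\theta_0|\le\delta}
 \bigl|\ell_n(\theta)-\ell_n(\theta_0)-nE_0\log r(X_1;\theta)\bigr|=O(\sqrt n\,\delta).
\]
Consider the event that some $\theta\in U$ with $2^j\le\sqrt n|\theta-\theta_0|<2^{j+1}$ satisfies $\ell_n(\theta)-\ell_n(\theta_0)\ge-2^{j+1}-1$.
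On this event, the above supremum with $\delta=2^{j+1}/\sqrt n$ is at least $c4^j-2^{j+1}-1$.
For large $j$, its probability is therefore $O(2^{-j})$, uniformly in $n$.

Summing over $j$ and using \eqref{eq:near} with $\theta=\theta_0$, we obtain $\hat\theta-\theta_0=O_P(n^{-1/2})$.
The same argument applies to a maximizer $\tilde\theta$ of $\ell_n$ over $U$.
Finally, \eqref{eq:near} with $\theta=\tilde\theta$ gives $\ell_n(\hat\theta)\ge\sup_U\ell_n-o_P(1)$.
\qed

\section{Conclusion}
\label{sec:conc}

Under mild integrability conditions on the true distribution, the two questions in the introduction have the following answers.
\begin{itemize}
 \item For continuous densities which are finite sums of nonnegative semialgebraic functions multiplied by exponentials of semialgebraic functions, existence of the maximum likelihood estimator implies strong consistency. The squared Hellinger error is $O(\log n/n)$. This rate cannot be improved, and a second layer of exponentials cannot be allowed.
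 \item In every o-minimal model with $q$ parameters, deleting the $q$ largest factors of the likelihood gives a strongly consistent estimator, which is efficient at regular points. In general the number $q$ cannot be reduced.
\end{itemize}

Theorem~\ref{thm:main} does not cover families in which an unknown shape parameter occurs as a power, such as the gamma and Weibull families.
We do not know whether a similar dichotomy holds for models built from such powers, although Theorem~\ref{thm:del} applies to them.
The constant in Theorem~\ref{thm:main} comes from repeated elimination of variables and may be very large, whereas the constants in Theorem~\ref{thm:del} are explicit.
Both theorems apply to any estimator whose criterion is not much smaller than that of the true parameter, but they do not address how to compute one.

\end{document}
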